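# Surmounting Oscillating Barriers: A Uniform Weak-Noise Expansion of the Escape Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat the noise-activated escape of an overdamped Brownian particle from a periodically modulated well. The *time-averaged* rate is expanded to all orders in the noise strength $D$. The remainder is bounded uniformly in the amplitude, period and wave form of the driving, as long as the stable and unstable periodic orbits remain uniformly hyperbolic. One formula thus covers weak, slow and fast driving with proven error bounds. For the *instantaneous* rate we obtain the $\sqrt D$ correction in closed form, which lowers the error to $O(D\ln^2D)$. As applications, the known prefactor of the time-averaged rate is shown to be accurate to $O(D)$ rather than $O(\sqrt D)$, and the adiabatic approximation is shown to hold for frequencies $\Omega\ll D$ and in general not beyond.

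## I. INTRODUCTION

Activated barrier crossing controls slow relaxation in many physical and chemical systems. For a static potential and weak noise, Kramers' formula [1,2] gives the rate including its prefactor. Away from equilibrium the distribution of the particle is not known explicitly, and the prefactor is much harder to obtain.

A basic problem of this kind is an overdamped particle in a periodically modulated well. Lehmann, Reimann and Hänggi [3] summed over the periodically repeated optimal escape paths and found the time-averaged rate

$$\bar\Gamma=\sqrt D\,\alpha_{\rm opt}\,e^{-\phi/D}\,[1+O(D^\gamma)],\tag{1}$$

together with a corresponding instantaneous rate. Their accuracy exponent is $\gamma=1/2$ for a generic smooth force. The error in (1) diverges for weak, slow or fast driving, and Ref. [3] leaves these limits open. It also regards an accuracy better than $O(D)$ as problematic in principle.

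Weak driving was treated in [4] and slow driving in [5]; related results for finite driving appear in [6]. Dykman and Ryvkine [7] connected the regimes by boundary-layer matching. Closest to the present work are Getfert and Reimann [8], who unified them by integrating over the time at which the particle passes an intermediate point. We adopt this idea. To our knowledge, these works remain at leading order and do not bound the error.

On the rigorous side, Berglund and Gentz [9] established the leading phase dependence of the exit distribution, with its normalization only to logarithmic accuracy. Berglund [10] proved a formula with prefactor for frequencies exponentially small in $1/D$, and expected it to hold for all $\Omega\ll D$. The recent Eyring–Kramers theorem of Nectoux [11] concerns autonomous drifts with a smooth quasipotential and excludes periodic orbits.

In this article we go beyond leading order and prove error bounds that survive the weak, slow and fast limits. The model is specified in Sect. II. Sect. III expands the density and the escape probability on the only regions that matter, which turn out to be free of caustics. Sect. IV contains the main results, (23) for the time-averaged and (28) for the instantaneous rate. Examples follow in Sect. V and conclusions in Sect. VI. The technical proofs are in Appendices A–D.

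## II. THE ESCAPE PROBLEM

### A. Model

We consider

$$\dot x=F(x,t)+\sqrt{2D}\,\xi(t),\qquad F(x,t+\mathcal T)=F(x,t),\tag{2}$$

with unit Gaussian white noise $\xi$ and smooth $F$. There is a reflecting wall $x_-$ behind the well and an absorbing sink $x_+$ beyond the barrier. Their positions will not enter any coefficient. Primes denote $x$-derivatives. We make three assumptions.

(i) $|\partial_x^nF|\le M_n$ for all $n\ge0$. Only the interval $[x_--d,x_++d]$ matters, so polynomial forces may be cut off outside it.

(ii) The deterministic dynamics has periodic orbits with $x_-<x_s(t)<x_u(t)<x_+$, all gaps being at least $d>0$. With $\Lambda_{s,u}(t,t'):=\int_{t'}^tF'(x_{s,u}(\tau),\tau)\,d\tau$, they satisfy for some $\lambda>0$

$$-\Lambda_s(t,t'),\ \ \Lambda_u(t,t')\ \ge\ \lambda\,(t-t')-M\qquad(t\ge t').\tag{3}$$

(iii) For every $\delta>0$ there is a time $\tau(\delta)$ such that no deterministic trajectory spends this long in $[x_--d,x_++d]$ while keeping a distance $\delta$ from both orbits.

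For a single force, this says that there are two hyperbolic periodic orbits and no others. The instantaneous potential may temporarily lose its barrier.

We call a constant *uniform* if it depends only on $M_n,M,\lambda,d,x_+-x_-,\tau(\cdot)$ and on explicitly introduced parameters such as the order of an expansion. Unless stated otherwise, all constants $c,C>0$, all $O$-symbols and all smallness conditions on $D$ are uniform. In particular, *they do not depend on $\mathcal T$ or on time derivatives of $F$*. We write $f\asymp g$ for $cg\le f\le Cg$. For example,

$$I_s(t):=2\!\int_{-\infty}^t\! e^{2\Lambda_s(t,t')}dt'\asymp1,\qquad I_u(t):=2\!\int_t^\infty\! e^{-2\Lambda_u(t',t)}dt'\asymp1 .\tag{4}$$

### B. Escape rates

The density obeys $\partial_tp=-(Fp)'+Dp''$. After normalization, every positive solution approaches a unique periodic density $\rho(x,t)$ [12]. We work with the asymptotic solution $p=P(t)\rho$. As in [3], the instantaneous rate is the relative loss of the population $P_{\mathcal A}:=\int_{x_-}^{x_u(t)}p\,dx$,

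$$\Gamma(t):=-\dot P_{\mathcal A}/P_{\mathcal A}=-D\,p'(x_u(t),t)/P_{\mathcal A}(t),\tag{5}$$

and $\bar\Gamma$ is its average over a period. The absorption rate $\Gamma_+:=-\dot P/P\ge0$ has the same average, because $P_{\mathcal A}/P$ is periodic.

Two further periodic functions are needed. One is the tail $G(x,t):=\int_x^{x_+}\rho\,dy$. The other is the probability $h(x,t)$ of reaching $x_+$ from $(x,t)$ before touching the curve $x_s+\delta_0$, where $\delta_0$ is a small uniform constant. It obeys

$$\mathcal Lh=0,\qquad\mathcal L:=\partial_t+F\partial_x+D\partial_x^2 .\tag{6}$$

### C. Supersymmetry

The partner force $\tilde F(x,t):=F(-x,-t)$ [3,13] on $[-x_+,-x_-]$ satisfies (i)–(iii) with the same constants, the two orbits exchanging roles. Integrating the Fokker–Planck equation over $x$ shows that $u(x,t):=G(-x,-t)$ obeys

$$\tilde{\mathcal L}u=\Gamma_+(-t)\,(1-u),\tag{7}$$

with $u=1$ at the partner's sink. Up to a tiny source term, $G$ is therefore an escape probability of the partner problem, and one analysis serves for both $G$ and $h$. This is an instance of Siegmund's duality [13].

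## III. WEAK-NOISE EXPANSION: GENERAL FRAMEWORK

### A. Two action functions

The action of a path is $\frac14\int[\dot x-F(x,t)]^2dt$ [14]. Extremal paths obey

$$\dot x^*=2p^*+F(x^*,t),\qquad\dot p^*=-p^*F'(x^*,t),\tag{8}$$

and have action $\int p^{*2}dt$.

Let $W_s(x,t)$ be the infimum of the action over paths that leave the stable orbit at any earlier time and end at $(x,t)$. Let $W_u(x,t)$ be the infimum over paths from $(x,t)$ to the unstable orbit at any later time. Supersymmetry exchanges the two. The effective barrier $\phi:=W_s(x_u(t),t)$ is independent of $t$, since following $x_u$ costs nothing. The *excess action*

$$E:=W_s+W_u-\phi\ \ge0\tag{9}$$

is the extra cost of escaping through a prescribed point. On the band $x_s-\delta_0\le x\le x_u+\delta_0$ these functions have four elementary properties.

(a) Along any path, $W_s$ and $-W_u$ grow by at most its action.

(b) Both functions are uniformly Lipschitz, and semiconcave in $x$. This follows by deforming the last (or first) unit time interval of a path linearly.

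(c) $W_{s,u}\asymp(x-x_{s,u})^2$ and $\phi\asymp1$. The upper bound follows from the same deformation. For the lower bound, $y=x-x_s$ obeys $\dot y=F'(x_s,t)y+O(y^2)+(\dot x-F)$, so by (3) $y^2$ is at most $C$ times the action while $y$ is small. We choose $\delta_0$ so that $W_s\le\phi/8$ at $x_s+\delta_0$.

(d) Between the orbits, $W_s$ increases from $0$ to $\phi$ and $W_u$ decreases from $\phi$ to $0$. Indeed, a path to a point above $(x,t)$ crosses the deterministic trajectory through $(x,t)$ and may switch to it at no cost. Beyond the opposite orbit each function equals $\phi$.

### B. Regular regions

In general $W_s$ has kinks, which accumulate at $x_u$ [15]. We avoid them by working in the parts of the band given by

$$\mathcal R_{s,u}:=\{\,W_{s,u}\le3\phi/4,\ \ E\le\epsilon_0\,\}.\tag{10}$$

Appendix A shows that for a sufficiently small *uniform* $\epsilon_0\le\phi/8$ the following holds.

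Each point of $\mathcal R_{s,u}$ has a unique minimizing path. This path stays in the region and approaches its periodic orbit exponentially, together with its derivatives with respect to the point. The function $W_{s,u}$ is smooth there, with uniformly bounded $x$-derivatives and $|W'_{s,u}|\asymp|x-x_{s,u}|$. On the orbit, $W''_{s,u}=1/I_{s,u}$.

The momenta are $p_s:=W_s'$ and $p_u:=-W_u'$, and

$$\partial_tW_s+Fp_s+p_s^2=0,\qquad\partial_tW_u-Fp_u-p_u^2=0 .\tag{11}$$

Smoothness along minimizers is familiar [16]. What matters here is its uniformity, for which no isolated optimal path is required.

We now define a *midway curve* $x_m(t)$ and the least action $\Phi(t)$ of an escape that passes it at time $t$:

$$W_s(x_m(t),t)=\phi/2,\qquad\Phi(t):=\phi+E(x_m(t),t).\tag{12}$$

Both are uniformly Lipschitz (Appendix A), and $\min\Phi=\phi$. The *regular times* are $\mathcal I:=\{t:\Phi(t)\le\phi+\epsilon_0/4\}$. At such times (11) gives $\dot x_m=F+p_s$.

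### C. Expansion to all orders

We start from rough bounds, proved in Appendix B. For every $\epsilon>0$ and small $D$, between the orbits,

$$h\le e^{-(W_u-\epsilon)/D},\qquad G\le e^{-(W_s-\epsilon)/D},\qquad\Gamma_+\le e^{-(\phi-\epsilon)/D}.\tag{13}$$

To sharpen them we use an error-function ansatz of the type employed in [17]. With $\mathcal N$ the standard normal distribution function,

$$\mathcal L\,\mathcal N\Big(\frac{\ell}{\sqrt D}\Big)=\frac{R[\ell]}{\sqrt D}\,\mathcal N'\Big(\frac{\ell}{\sqrt D}\Big),\qquad R[\ell]:=\partial_t\ell+F\ell'-\ell\,\ell'^2+D\ell''.\tag{14}$$

On $\mathcal R_u$ put $\ell_u:=\sum_{n=0}^ND^n\ell_n$ with $N\ge1$. By (11), order $D^0$ of $R=0$ is solved by $\ell_0=\operatorname{sgn}(x-x_u)\sqrt{2W_u}$. This function is smooth and $\ell_0'\asymp1$. The higher orders are damped transport equations along the minimizing path, with solution

$$\ell_n(x,t)=\int_t^\infty\!dt'\,\Big[\ell''_{n-1}-\sum_{\substack{i+j+k=n\\ i,j,k<n}}\ell_i\ell_j'\ell_k'\Big]\exp\Big\{-\!\int_t^{t'}\!\ell_0'^2\,d\tau\Big\}.\tag{15}$$

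All integrands are evaluated along the path. By Sect. III.B and induction, all $x$-derivatives of $\ell_n$ are uniformly bounded. Hence $R[\ell_u]=O(D^{N+1})$.

Let $\mathcal R'_{s,u}$ be defined as in (10), with $5\phi/8$ and $\epsilon_0/2$. Appendix C proves that on $\mathcal R_u'$, for some uniform $K$,

$$(1-e^{-c/D})\,\mathcal N\Big(\frac{\ell_u-KD^{N+1}}{\sqrt D}\Big)\le h\le(1+e^{-c/D})\,\mathcal N\Big(\frac{\ell_u+KD^{N+1}}{\sqrt D}\Big).\tag{16}$$

The same holds for $G$ on $\mathcal R_s'$, with $\ell_s(x,t):=\tilde\ell_u(-x,-t)$. Thus $h$ and $G$ are known with relative error $O(D^N)$.

Derivatives are controlled by a standard local estimate [18].

**(P)** If $\partial_tf=f''+b_1f'+b_0f+r$ on a space-time box of unit size, with bounded $b_0,b_1$, then $|f|+|f'|\le C(\iint|f|+\sup|r|)$ at the midpoint of its final edge. The same holds at an absorbing wall. No time regularity of the coefficients is needed.

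We apply (P) in the variables $(x/D,t/D)$, to the differences between $h,G$ and their approximations and to the $x$-derivatives of these differences. Near $x_m(t)$, $t\in\mathcal I$, the approximations may therefore be differentiated without loss of relative accuracy. To leading order,

$$\rho=\frac{z_s\,e^{-W_s/D}}{\sqrt D}[1+O(D)],\qquad h'=\frac{z_u\,e^{-W_u/D}}{\sqrt D}[1+O(D)],\qquad h=\frac{Dh'}{p_u}[1+O(D)].\tag{17}$$

Here $z_u=\ell_0'e^{-\ell_0\ell_1}/\sqrt{2\pi}$. Along the minimizing path, (11) and (15) give $\dot z_u=-(F'-W_u'')z_u$. Integrating this, and using supersymmetry for $z_s$, we obtain

$$z_s=\frac{\exp\big\{-\int_{-\infty}^t[F'+W_s'']^{x^*(t')}_{x_s(t')}\,dt'\big\}}{\sqrt{2\pi I_s(t)}},\qquad z_u=\frac{\exp\big\{\int_t^{\infty}[F'-W_u'']^{x^*(t')}_{x_u(t')}\,dt'\big\}}{\sqrt{2\pi I_u(t)}},\tag{18}$$

where $[\,\cdot\,]_a^b$ is the difference of the values at $b$ and $a$. Both factors are $\asymp1$.

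## IV. SOLUTION OF THE ESCAPE PROBLEM

### A. An exact flux relation

For a solution $k$ of $\mathcal Lk=0$ define

$$J[p,k]:=\big[(F-\dot x_m)\,p\,k+D\,(p\,k'-p'k)\big]_{x=x_m(t)} .\tag{19}$$

For $k=h$ this is the analogue of the reactive current of transition path theory [19]. Since $\partial_t(pk)=-[Fpk+D(pk'-p'k)]'$, we have

$$\frac{d}{dt}\int_{x_m}^{x_+}p\,k\,dx=J[p,k]+\dot P\,k(x_+,t).\tag{20}$$

With $k=h$ and $n(t):=\int_{x_m}^{x_+}\rho h\,dx$, this reads $(1-n)\Gamma_++\dot n=J[\rho,h]$. The function $n$ is periodic, and $0\le n\le G(x_m,t)\le e^{-c/D}$. Since $\Gamma_+\ge0$, averaging gives

$$\bar\Gamma=\frac{1+O(e^{-c/D})}{\mathcal T}\int_0^{\mathcal T}J[\rho,h]\,dt .\tag{21}$$

The density near the separatrix does not appear in this relation.

### B. The time-averaged rate

For $t\notin\mathcal I$, (13) and (P) give $J=O(e^{-(\phi+c)/D})$. For $t\in\mathcal I$ we insert the expansions of Sect. III.C. Expanding the error functions in powers of $D$ defines uniformly bounded coefficients $A_n(t)$ through

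$$J\big[-\partial_x\mathcal N(\ell_s/\sqrt D),\ \mathcal N(\ell_u/\sqrt D)\big]=e^{-\Phi(t)/D}\Big[\sum_{n=0}^{N-1}A_n(t)D^n+O(D^N)\Big].\tag{22}$$

Because $F-\dot x_m=-p_s$ and $-D\rho'=p_s\rho\,[1+O(D)]$, the first and last terms of (19) cancel at leading order. What remains is $D\rho h'$, so that $A_0=z_sz_u$ at $x_m(t)$.

We arrive at *the first main result*. Under (i)–(iii), for every $N\ge1$,

$$\boxed{\ \bar\Gamma=\frac1{\mathcal T}\int_{\mathcal I\cap[0,\mathcal T]}\!dt\ e^{-\Phi(t)/D}\Big[z_sz_u+\sum_{n=1}^{N-1}A_n(t)D^n+O(D^N)\Big]+O\big(e^{-(\phi+c)/D}\big)\ }\tag{23}$$

with uniform constants. Nothing is assumed about the number or shape of the minima of $\Phi$.

Since $\Phi$ is Lipschitz, the first term is at least $c\min(1,D/\mathcal T)\,e^{-\phi/D}$. The last term is therefore exponentially negligible unless $\mathcal T$ is exponentially long. Even then it is negligible for a fixed wave form, as shown in Sect. V.C.

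### C. The instantaneous rate

A particle that passes $x_m$ at time $t_0$ reaches the separatrix with a random delay. Consider the minimizing path from $(x_m(t_0),t_0)$ to the unstable orbit and, following [3], define

$$\beta(t,t_0):=\lim_{t'\to\infty}p^*(t')\,e^{\Lambda_u(t',t)}\ \asymp\ e^{-\Lambda_u(t,t_0)} .\tag{24}$$

The anharmonicity of the barrier enters through three bounded periodic functions,

$$\begin{aligned}a_1(t)&:=\int_{-\infty}^tF''(x_u(t'),t')\,e^{-\Lambda_u(t,t')}dt',\\ a_2(t)&:=\int_t^\infty a_1(t')\,e^{-\Lambda_u(t',t)}dt',\qquad a_3(t):=\int_t^\infty a_2(t')\,e^{-3\Lambda_u(t',t)}dt' .\end{aligned}\tag{25}$$

They determine the delay kernel

$$\psi(\beta,t):=\Big[\frac{\beta^2}D+a_1\beta-\frac{5a_2\beta^3}D+\frac{4a_3\beta^5}{D^2}\Big]\exp\Big\{-\frac{I_u\beta^2}{2D}\Big\}.\tag{26}$$

Its first term is the known Gumbel profile [3,9]. For the relevant values $\beta\sim\sqrt D$, the other three are of order $\sqrt D$.

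Let $q(x,t|x_0,t_0)$ be the transition density with absorption at $x_s+\delta_0$ and $x_+$, and put $k(x_0,t_0):=-D\,\partial_xq|_{x=x_u(t)}$. Appendix D proves that for $(x_0,t_0)$ within $O(D)$ of the regular part of the midway curve,

$$\frac kh=\psi+O\big(\varrho(t-t_0)+e^{-c/D}\big),\qquad\varrho(\tau):=\min\{D(1+\tau),\ D^{-1/2}e^{-c\tau}\}.\tag{27}$$

Here $\beta$ belongs to the path starting at $(x_0,t_0)$. The appendix also shows that $|k|\le Ch$ near the entire midway curve.

We integrate (20), with $q$ as the backward solution, over $t_0\in[t-D^{-3},t]$ and differentiate at $x_u(t)$. The contribution of the initial time is $O(e^{-c/D^2})$, by (B2) and (P). By (13), $P(t_0)/P_{\mathcal A}(t)=1+O(e^{-c/D})$. Up to these errors, $\Gamma(t)=\int J[\rho,k]\,dt_0$. Irregular times again contribute $O(e^{-(\phi+c)/D})$.

At regular times put $v:=k/h$, so that $J[\rho,k]=vJ[\rho,h]+D\rho h\,v'$. The function $v$ solves a backward equation with the bounded drift $F+2Dh'/h$. By (P), $D|v'|$ is bounded by the oscillation of $v$ on a box of size $D$. Since $\ln\beta$ is Lipschitz in $(x_0,t_0)$, this oscillation is within the error in (27).

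This yields *the second main result*:

$$\boxed{\ \Gamma(t)=\int_{\mathcal I\cap(-\infty,t]}\!dt_0\ z_sz_u\,e^{-\Phi(t_0)/D}\Big[\psi\big(\beta(t,t_0),t\big)+O\big(\varrho(t-t_0)\big)\Big]+O\big(e^{-(\phi+c)/D}\big)\ }\tag{28}$$

with $z_sz_u$ taken at $(x_m(t_0),t_0)$, and again with uniform constants.

Note that $\int_0^\infty\varrho\,d\tau=O(D\ln^2D)$. For any period, the time average of the modulus of the error is thus $O(D\ln^2D)\,\bar\Gamma$, plus the last term.

For $\mathcal T\le\mathcal T_0$, the *relative* error is $O(D\ln^2D)$ at every $t$, with a constant depending on $\mathcal T_0$. Indeed, by (24) we have $\beta^2\asymp D$ for all regular $t_0$ in some full period, so that $\Gamma(t)\ge c\bar\Gamma$.

### D. The accuracy exponent

We now fix $F$ and specialize to the situation of Ref. [3]: $\Phi$ has one absolute minimum $t_*$ per period, and it is nondegenerate. From (11) and (12), $\dot\Phi=p_u(p_u-p_s)=-p_uE'$. At $t_*$ the two half-paths therefore join smoothly into the master path of [3].

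Along this path $E'=0$, so $\partial_tE'=-(F+2p^*)E''$. With $\dot x_m=F+p^*$ it follows that $\ddot\Phi(t_*)=p^{*2}E''$.

Laplace's method applied to (23) gives the prefactor $z_sz_u\sqrt{2\pi D/E''}/(\mathcal Tp^*)$. By (18), $z_s=(4\pi Q)^{-1/2}$, where $Q$ is the function $Q^*_{\rm opt}$ of [3]. The conservation law (D2), with $\Sigma=1/E''$ at $t_*$, allows us to evaluate the prefactor at $t\to\infty$, where $z_u\sqrt{2\pi\Sigma}\to1$. The result is $\sqrt D\,\alpha_{\rm opt}$, with $\alpha_{\rm opt}=[4\pi\mathcal T^2\lim p^{*2}Q]^{-1/2}$ as in [3].

Laplace's expansion contains only integer powers of $D$. Hence, for every $N$,

$$\bar\Gamma=\sqrt D\,\alpha_{\rm opt}\,e^{-\phi/D}\big[1+c_1D+\dots+c_{N-1}D^{N-1}+O(D^N)\big],\tag{29}$$

where the $c_n$ and the error constant depend on $F$. *For the time-averaged rate, (1) always holds with $\gamma=1$.*

The same method applied to (28), with $\beta_j:=\beta(t,t_*)\,e^{-j\Lambda_u(\mathcal T,0)}$, gives

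$$\Gamma(t)=\bar\Gamma\,\mathcal T\sum_{j=-\infty}^\infty\psi(\beta_j,t)\ [1+O(D\ln^2D)].\tag{30}$$

Keeping only the first term of (26) reproduces the factor $\kappa_{\rm opt}(t,D)$ of [3]. The other terms add $\sqrt D$ times a periodic function of $\ln D$. Its Fourier coefficients are a nonvanishing gamma function times a quadratic polynomial in the index, so it vanishes identically only if $a_1=a_2=a_3=0$.

For the instantaneous formula of [3], $\gamma=1/2$ is thus sharp in general, and (26) supplies the missing term. The term drops out of the time average because $\psi$ is the total time derivative of $[1-a_2\beta+4a_3\beta^3/D]\,e^{-I_u\beta^2/2D}$.

### E. Practical evaluation

One first determines $x_{s,u}$ and the quadratures (4) and (25). Next, (8) is integrated forward from near $x_s$ and backward from near $x_u$, with initial momenta $\pm(x-x_{s,u})/I_{s,u}$. The paths of least action to $x_m(t)$ give $\Phi$ and $\beta$.

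Along them, $W_s''$ and $-W_u''$ obey the Riccati equation (D1), which yields $z_{s,u}$ through (18). One integral over the passage time then gives either rate. Higher orders follow from (15) and (22).

## V. EXAMPLES

### A. Cubic potential

Let $F=ax^2-bx+A\,y(t)$ with $a,b>0$ and any smooth periodic signal $|y|\le1$. Suppose $|A|\le A_0<b^2/4a$, and place the walls where $F$ is positive for all such signals.

On a fixed interval around $x=b/2a$ we have $F\le-c$. To its left $F'\le-c$, and the flow contracts that region into itself. To its right $F'\ge c$, and the backward flow does the same.

Thus (i)–(iii) hold with constants independent of $A$ and $y$. Equations (23) and (28) apply with *one* set of error constants to all these amplitudes, all frequencies and all wave forms. They also apply above the static threshold whenever (ii) and (iii) hold.

### B. Weak and fast driving

Let $F=-V'(x)+A\,y(t)$, with well $\bar x_s$ and barrier $\bar x_u$. For $A=0$ we have $W_s=V-V(\bar x_s)$, $W_u=V(\bar x_u)-V$ and $z_{s,u}=|V''(\bar x_{s,u})/2\pi|^{1/2}$. Then (23) is Kramers' formula with its usual error $O(D)$.

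The invariant manifolds of (8) depend smoothly on $A$. First-order perturbation of (11) gives

$$\Phi(t)=\Delta V-A\int y(t+t')\,\dot x_0(t')\,dt'+O(A^2),\tag{31}$$

where $\dot x_0=V'(x_0)$ and $x_0(0)$ is the static midway point. This recovers the formula of [4] and bounds its relative error by $O(D+|A|+A^2/D)$ for $A^2\lesssim D$.

For fast driving, $\Phi$ varies only by $O(\mathcal T)$, so all times are regular. The leading term of (23) has relative error $O(D)$, however small $\mathcal T$ is compared with $D$.

### C. Slow driving

Let $F=-V'(x,\varphi)$ with $\varphi=\Omega t$, where $V$ has one nondegenerate well and barrier $\bar x_{s,u}(\varphi)$ at each phase. For small $\Omega$, assumptions (i)–(iii) hold uniformly, by the argument of Sect. V.A with slowly moving intervals.

At $\Omega=0$, the points $(\bar x_{s,u}(\varphi),0,\varphi)$ form normally hyperbolic circles of (8) supplemented by $\dot\varphi=\Omega$. By Fenichel's theorem [20], such circles and their local stable and unstable manifolds persist and are jointly $C^r$ in the coordinates and $\Omega$. By Appendix A, the relevant minimizers lie on bounded-time continuations of these manifolds.

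Hence $W_{s,u}$ can be expanded in $\Omega$ about their static values, together with their $x$-derivatives. Equation (18) gives the static $z_{s,u}$ up to $O(\Omega)$. Equation (11) gives $\Phi=\Delta V(\varphi)+\Omega\Phi_1(\varphi)+O(\Omega^2)$, with

$$\Phi_1=-\int_{\bar x_s}^{x_m}\frac{V_\varphi(x)-V_\varphi(\bar x_s)}{V'(x)}\,dx-\int_{x_m}^{\bar x_u}\frac{V_\varphi(x)-V_\varphi(\bar x_u)}{V'(x)}\,dx ,\tag{32}$$

where $V_\varphi:=\partial V/\partial\varphi$.

A fixed fraction of the period has $\Phi$ close to $\phi$, so the last term of (23) is negligible even for arbitrarily long periods. The same expansions show that $\Delta V\ge\phi+c$ outside $\mathcal I$.

Let $\Gamma_0(\varphi)$ be the Kramers rate of the frozen potential. For $\Omega^2\lesssim D$ we obtain

$$\bar\Gamma=\int_0^{2\pi}\frac{d\varphi}{2\pi}\,\Gamma_0(\varphi)\,e^{-\Omega\Phi_1(\varphi)/D}\ \big[1+O(D+\Omega+\Omega^2/D)\big].\tag{33}$$

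The averaged Kramers rate therefore has relative error $O(D+\Omega/D)$ for $\Omega\lesssim D$. This proves the range expected in [10], for the decay rate and without the auxiliary phase noise used there.

The range cannot be enlarged in general. If $\Delta V$ has a unique minimum at $\varphi_*$ and $\Omega/D\to\kappa$, the true rate differs from the adiabatic one by the factor $e^{-\kappa\Phi_1(\varphi_*)}$. This differs from one, for instance, when $V_\varphi(x)-V_\varphi(\bar x_s)$ has one sign between well and barrier at $\varphi_*$.

## VI. CONCLUSIONS

We have expressed both escape rates as integrals over the time at which the particle passes midway between the periodic orbits. The density and the escape probability are needed there only at nearly optimal times, where both have regular expansions with uniform bounds.

The result (23) gives the time-averaged rate to all orders and remains valid in the weak, slow and fast limits. The result (28) adds the first correction to the instantaneous rate.

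Some cases are not covered. The constants deteriorate at the bifurcation where $x_s$ and $x_u$ merge, and the force must be smooth and one-dimensional. For long periods, (28) gives only an upper bound at phases where the rate is as small as its error terms. We have not determined whether the factor $\ln^2D$ is optimal.

## APPENDIX A

We prove the statements of Sect. III.B for $W_s$. Those for $W_u$ follow by supersymmetry.

*Minimizing paths.* Let $(x,t)$ lie between the orbits or close to $x_s$, with $W_s\le7\phi/8$. Along a minimizing sequence of paths $W_s\le7\phi/8+o(1)$, so the paths stay away from $x_u$. Continue them into the past by $x_s$. A subsequence converges locally uniformly to a path on $(-\infty,t]$ along which $W_s$ grows exactly by the action. Any such minimizing path solves (8).

By (iii) and Gronwall's inequality, each time span $\tau(\delta/2)$ spent at distance $\delta$ from both orbits costs a fixed amount of action. Moreover, $W_s\asymp(x^*-x_s)^2$ is monotonic along the path. Hence the path is within any prescribed distance of $x_s$ at all times before $t-\tau_1$, with uniform $\tau_1$. From $|\dot p^*|\le M_1|p^*|$ and $\int p^{*2}dt=W_s$ we also get $p^{*2}\le CW_s$.

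With $y=x^*-x_s$, the linearization of (8) is diagonal in $(y-I_sp^*,\,p^*)$, with rates $\pm F'(x_s,t)$. By (3) it is uniformly hyperbolic. The Hadamard–Perron theorem for sequences of maps [21] states that the orbits staying near such a point for all past times form a curve, tangent to the unstable direction and with uniform $C^r$ bounds. Here the curve is a graph $p^*=y/I_s+O(y^2)$.

On this graph $\dot y=(F'+2/I_s)\,y+O(y^2)$, and $F'+2/I_s=\dot I_s/I_s-F'$. Going backward in time, $y$ and its derivatives with respect to initial data thus decay like $e^{\Lambda_s(t,t')}$.

Parametrize the graph at time $t-\tau_1$ by $\sigma=y$. Let $X(\sigma)$, $\Pi(\sigma)$, $S(\sigma)$ be the position, momentum and action at time $t$. Their derivatives are uniformly bounded, and

$$|X_\sigma|+|\Pi_\sigma|\ge c,\qquad S_\sigma=\Pi X_\sigma,\qquad|X-x_s|\le C|\Pi| .\tag{A1}$$

Deforming the last unit time interval gives, for all $\sigma$ and small $v$,

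$$W_s(X+v,t)\le S+\Pi v+Kv^2 .\tag{A2}$$

In particular, $W_s'=\Pi$ for a minimizer wherever $W_s$ is differentiable. So $W_s'\ge c$ almost everywhere near the level $\phi/2$, which makes $x_m$ unique and Lipschitz.

*Absence of caustics.* Suppose now that $E(x,t)\le\epsilon_0$, and let $\sigma_0$ label a minimizer. By semiconcavity there is a number $p_u$ with $W_u(x+v)\le W_u(x)-p_uv+Kv^2$.

Put $\Delta:=X(\sigma)-x$. Adding this inequality to (A2) and using $E(X+v,t)\ge0$ gives

$$0\le\epsilon_0+\int_{\sigma_0}^\sigma(\Pi-p_u)X_\sigma\,d\sigma+2K\Delta^2+(\Pi-p_u)v+3Kv^2 .$$

Minimizing over $v$,

$$\frac{(\Pi(\sigma)-p_u)^2}{12K}\le\epsilon_0+\int_{\sigma_0}^\sigma(\Pi-p_u)X_\sigma\,d\sigma+2K\Delta^2 .\tag{A3}$$

Take a small uniform $\kappa$ and $\epsilon_0\le\kappa^4$. At $\sigma=\sigma_0$, (A3) shows that every minimizer has $|\Pi-p_u|\le C\kappa^2$.

Assume $|X_\sigma(\sigma_0)|\le\kappa$ and set $\sigma=\sigma_0+\kappa$. By (A1) the left side of (A3) is at least $c\kappa^2$, while the right side is at most $C\kappa^3$. This is impossible for small $\kappa$. Hence $|X_\sigma(\sigma_0)|>\kappa$, and $X$ is invertible for $|\sigma-\sigma_0|\le c\kappa$.

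A second minimizer has momentum within $C\kappa^2$ of the first. Running (8) backward gives $|\sigma-\sigma_0|\le C\kappa^2$, so the two coincide. Minimizers of neighboring points converge to this unique one. Therefore $W_s=S\circ X^{-1}$ locally, with uniformly bounded $x$-derivatives.

Finally, by (a), neither $E$ nor $W_s$ increases backward along the path, so the path stays in $\mathcal R_s$.

## APPENDIX B

Here we prove (13). Choose $\delta\le\delta_0$ so that $W_{s,u}\le\epsilon$ within distance $\delta$ of $x_{s,u}$. A *passage* is a piece of a realization lying between $x_s+\delta$ and $x_u-\delta$. We claim that for $0\le\eta\le\phi$ and any time window of length $D^{-3}$,

$$\text{Prob}\{W_s\text{ or }-W_u\text{ grows by more than }\eta\text{ along some passage}\}\le e^{-(\eta-\epsilon)/D}.\tag{B1}$$

We use Schilder's bound [14, Chap. 3]. On a fixed time interval, the integrated noise is within any fixed $\delta'$ of a function of action at most $\eta$, except with probability $e^{-(\eta-o(1))/D}$.

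Choose $\tau_2$ so that keeping a distance $\delta/2$ from both orbits for a time $\tau_2$ costs more than $\phi$. Cover the window by $O(D^{-3})$ intervals $[j,j+\tau_2+1]$, and apply Schilder's bound at level $\eta-\epsilon/2$ to each.

Outside the exceptional events, Gronwall's inequality shadows each passage of duration at most $\tau_2$, within $C\delta'$, by a path of action at most $\eta-\epsilon/2$. So no passage lasts as long as $\tau_2$, and (a) and (b) give (B1). The bound also covers the first passage from a given starting point, without a time limit. This proves the bound on $h$.

Next, near $x_u$ we have $\mathcal LW_u=W_u'^2+DW_u''\ge cD$. The mean time to leave a fixed neighborhood of $x_u$ is thus at most $C/D$.

From outside this neighborhood, by (ii) and (iii), the deterministic motion reaches $x_s+\delta/2$ or $x_++d$ in bounded time. The noisy motion follows it except with probability $e^{-c/D}$. By the Markov property, from any starting point,

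$$\text{Prob}\{\text{survival for a time }D^{-3}\text{ without visiting }x\le x_s+\delta\}\le e^{-c/D^2}.\tag{B2}$$

A realization that visits this set and is beyond $x$ at time $t$ contains a passage along which $W_s$ grows by at least $W_s(x,t)-2\epsilon$. From any starting point at time $t-D^{-3}$, the probability of surviving and ending beyond $x$ is therefore at most $2e^{-(W_s-3\epsilon)/D}$.

Suppose that at time $t-D^{-3}$ at least half of the surviving population lies below $x_s+\delta_0$. By (B1), at least a quarter then survives until $t$. The normalized tail at time $t$ is thus at most $8e^{-(W_s-3\epsilon)/D}$. For small $\epsilon$, this reproduces the supposition at time $t$.

Starting on $x_s$ in the remote past and iterating, we obtain the bound on $G$, after renaming $\epsilon$. We also obtain $P(t)\ge P(t-D^{-3})/4$. Finally, (P) at the sink bounds $\Gamma_+=-D\rho'(x_+,t)$ by $CD^{-1}\max_tG(x_u(t),t)$. This completes (13).

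## APPENDIX C

We prove (16) for any periodic function $u$ with

$$0\le u\le1,\qquad u(x_+,t)=1,\qquad0\le\mathcal Lu\le e^{-7\phi/8D},\qquad u\le e^{-(W_u-\epsilon)/D},$$

the last bound holding between the orbits. By (7) and (13), this covers both $h$ and the mirror image of $G$.

The boundary of $\mathcal R_u$ has a *right* part, at a uniform distance beyond $x_u$. Its *left* part lies between the orbits and has $E=\epsilon_0$ or $W_u=3\phi/4$. From the right part the sink is reached in bounded time except with probability $e^{-c/D}$. Dynkin's formula thus gives $1-u\le e^{-c/D}$ there.

Let $u_\pm$ denote the two outer members of (16). Adding a constant $\theta$ to $\ell$ changes $R[\ell]$ by exactly $-\theta\ell'^2$. For large $K$, (14) therefore gives on $\mathcal R_u$

$$\mathcal Lu_+\le0,\qquad\mathcal Lu_-\ge cD^{N+1/2}e^{-3\phi/4D}\ge\mathcal Lu .$$

Both $u-u_+$ and $u_--u$ are thus submartingales along (2) until exit from $\mathcal R_u$. They are nonpositive on the right boundary if the constant $c$ in (16) is small. On the left boundary they are at most $e^{-(W_u-\epsilon)/D}$. Hence both are bounded by

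$$B(x,t):=\big\langle e^{-(W_u-\epsilon)/D}\text{ at the exit point};\ \text{exit on the left}\big\rangle .\tag{C1}$$

On the left boundary $W_u\ge\epsilon_0$, because $W_s\le\phi$. So $B\le e^{-(\epsilon_0-\epsilon)/D}$ everywhere, which suffices for $x\ge x_u-\delta$.

For $x<x_u-\delta$, stop the process when it exits or reaches $x_u-\delta$, where $W_s\ge\phi-\epsilon$. At every stopping point,

$$B\le e^{-(\phi+\epsilon_0-W_s-2\epsilon)/D}+e^{-(3\phi/4-\epsilon)/D}.$$

Integrating (B1) over $\eta$ shows that the mean of $e^{W_s/D}$ at the stopping point is at most $e^{(W_s(x,t)+2\epsilon)/D}$. Using $\phi-W_s=W_u-E$, we find

$$B\le e^{-(W_u+\epsilon_0-E-4\epsilon)/D}+e^{-(3\phi/4-\epsilon)/D}.$$

On $\mathcal R_u'$, for small $\epsilon$, this gives

$$B\le e^{-c/D}\,\mathcal N(\ell_u/\sqrt D),\tag{C2}$$

and (16) follows.

## APPENDIX D

We prove (27) by approximating $q$ with a Gaussian beam [22] along the minimizing path $x^*(t)$ from $(x_0,t_0)$. Write $h_0:=h(x_0,t_0)$, $L:=1+t-t_0$, $w:=x-x^*(t)$ and $F_n:=\partial_x^nF(x^*(t),t)$. By Appendix A, $x_u-x^*\asymp p^*\asymp\beta$.

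*Construction.* Differentiating (11) twice shows that $g_u:=-W_u''(x^*(t),t)$ solves

$$\dot g=-2g^2-2F_1g-p^*F_2 .\tag{D1}$$

Other solutions have the form $g=g_u+1/\Sigma$, with $\dot\Sigma=2+2(F_1+2g_u)\Sigma$. If $\dot Q=2(F_1+g)Q$, direct differentiation gives

$$\frac{z_u}{p^*}\sqrt{\frac\Sigma Q}=\text{const}.\tag{D2}$$

We have $\exp\int_{t_0}^t(F_1+2g_u)\,dt'\asymp\beta$ and $g_u=-1/I_u+O(\beta)$. Comparison with $\dot I_u=2F'(x_u,t)I_u-2$ then shows that $\Sigma-I_u=O(\beta)$.

We take $\Sigma(t_0)=0$ and $Q\simeq t-t_0$ for $t\to t_0$. Then $\Sigma\asymp\min(1,t-t_0)$, and $g=O(\beta)$ for $t\ge t_0+1$. The beam is

$$q_B:=\frac{e^{-\Theta/D-fw}}{\sqrt{4\pi DQ}},\qquad\Theta:=\int_{t_0}^tp^{*2}dt'+p^*w+\frac{g\,w^2}2+\frac{g_3w^3}6 ,\tag{D3}$$

where

$$\dot g_3=-3(F_1+2g)g_3-3F_2g-F_3p^*,\qquad\dot f=-(F_1+2g)f+F_2+g_3 .\tag{D4}$$

The integrating factor $\exp\int(F_1+2g)\,dt$ is $\asymp\Sigma/\beta$. The solutions that are regular at $t_0$ therefore satisfy $g_3=O(\beta)$ and $f=O(1)$.

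These equations cancel the terms $w^j/D$ for $j\le3$, and $w^j$ for $j\le1$, in the Fokker–Planck equation. What is left is

$$\partial_tq_B+(Fq_B)'-Dq_B''=q_B\,O\big((1+|g|)\,w^4/D+w^2+D\big).\tag{D5}$$

Let $\chi$ be a smooth cutoff, equal to one for $|w|\le D^{2/5}$ and zero for $|w|\ge2D^{2/5}$. Its support stays in $\mathcal R'_u$, and $\chi q_B\to\delta(x-x_0)$ as $t\to t_0$.

*Error of the beam.* We measure errors in $L^1$ with the weight $h(1-h)$. Because $\mathcal L[h(1-h)]=-2Dh'^2\le0$, the evolution does not increase this norm.

On the support of $\chi$ we have three estimates:

- $\Theta+W_u=W_u(x_0,t_0)+w^2/2\Sigma+O(w^3)$.
- By (16), $h(1-h)\le Ce^{-W_u/D}\sqrt D/(\sqrt D+|x-x_u|)$.
- By (D2) and (17),

$$\frac{e^{-W_u(x_0,t_0)/D}}{\sqrt{4\pi DQ}}=\frac{h_0\,p^*}{D\,z_u\sqrt{2\pi\Sigma}}\,[1+O(D)],\tag{D6}$$

where the last factor is independent of time.

Together with $p^*\le C(|x-x_u|+|w|)$, they give

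$$q_B\,h(1-h)\le Ch_0\,(D\Sigma)^{-1/2}e^{-w^2/4D\Sigma}.\tag{D7}$$

Since $|g|\le C/\Sigma$, the residual (D5) has norm $O(Dh_0)$. The cutoff adds less than any power of $D$ times $h_0$. By Duhamel's formula, $q-\chi q_B$ has norm $O(DLh_0)$.

In the layer $|x-x_u|\le\sqrt D$ the weight is $\asymp1$, and the residual is pointwise $O(\sqrt D\,h_0)$. Applying (P) in the variables $((x-x_u)/\sqrt D,\,t)$, we obtain

$$k=-D\,(\chi q_B)'\big|_{x=x_u}+O(DLh_0).\tag{D8}$$

*Flux of the beam.* If $x_u-x^*>D^{2/5}$, both the first term of (D8) divided by $h_0$ and $\psi$ are smaller than any power of $D$. Otherwise $\beta\le CD^{2/5}$.

Write $\mu:=F'(x_u,t)$. By (D1) and (D4), both $f$ and $-g/p^*$ satisfy $\dot a=-\mu a+F''(x_u,t)+O(\beta)$ for $t\ge t_0+1$. Hence both equal $a_1+O(L\beta)$.

Let $\Theta_j$ be the $j$-th $x$-derivative of $\Theta$ at $x_u(t)$, and let $b$ be the value there of $e^{-fw}/\sqrt{4\pi DQ}$. Then $\Theta_2=-a_1\beta+O(L\beta^2)$. The cancellations leading to (D5), evaluated at $w=O(\beta)$, read

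$$\dot\Theta_0=-\Theta_1^2+O(\beta^4),\qquad\dot\Theta_1=-(\mu+2\Theta_2)\Theta_1+O(\beta^3),\qquad\dot b/b=-\mu-\Theta_2+2f\Theta_1+O(\beta^2).$$

As $t\to\infty$, we have $\Theta_0\to W_u(x_0,t_0)$ and $\Theta_1/\beta\to1$, while $b/\beta$ is fixed by (D6). Integrating from infinity with $\dot\beta=-\mu\beta$ and (25) gives

$$\begin{aligned}\Theta_1&=\beta-2a_2\beta^2+O(L\beta^3),\\ \Theta_0&=W_u(x_0,t_0)+I_u\beta^2/2-4a_3\beta^3+O(L\beta^4),\\ b\,e^{-W_u(x_0,t_0)/D}&=(h_0\beta/D)\,[1-3a_2\beta+O(L\beta^2+D)].\end{aligned}$$

Inserting these into $-Dq_B'=(\Theta_1+Df)\,b\,e^{-\Theta_0/D}$ yields $h_0[\psi+O(DL)]$. With (D8), this is the first of the two bounds in (27).

*Long delays.* By (P), $|k|$ is at most $C$ times the largest probability of finding the particle in the layer during $[t-1,t]$. Since $h\asymp1$ in the layer, this already gives $|k|\le Ch_0$ for every starting point near $x_m$.

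On $\mathcal R_u$ one computes

$$\mathcal L\,\mathcal N'(\ell_u/\sqrt D)=-\big(\ell_u'^2+\ell_uR[\ell_u]/D\big)\,\mathcal N'(\ell_u/\sqrt D)\le-c\,\mathcal N'(\ell_u/\sqrt D).$$

Realizations that stay in $\mathcal R_u$ therefore contribute at most $CD^{-1/2}e^{-c(t-t_0)}h_0$.

Those that leave contribute at most $C$ times the mean of $h(1-h)$ at the exit point. On the right boundary $1-h\le e^{-c/D}$, and on the left (C2) applies. This mean is thus $O(e^{-c/D}h_0)$.

Finally, $|\psi|\le C\beta/\sqrt D\le CD^{-1/2}e^{-c(t-t_0)}$. This gives the second bound in (27).

## REFERENCES

[1] H. A. Kramers, Physica **7**, 284 (1940).

[2] P. Hänggi, P. Talkner, and M. Borkovec, Rev. Mod. Phys. **62**, 251 (1990).

[3] J. Lehmann, P. Reimann, and P. Hänggi, Phys. Rev. Lett. **84**, 1639 (2000); Phys. Rev. E **62**, 6282 (2000).

[4] V. N. Smelyanskiy, M. I. Dykman, and B. Golding, Phys. Rev. Lett. **82**, 3193 (1999).

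[5] P. Talkner, New J. Phys. **1**, 4 (1999).

[6] R. S. Maier and D. L. Stein, Phys. Rev. Lett. **86**, 3942 (2001); J. Lehmann, P. Reimann, and P. Hänggi, Phys. Status Solidi B **237**, 53 (2003).

[7] M. I. Dykman and D. Ryvkine, Phys. Rev. Lett. **94**, 070602 (2005); D. Ryvkine and M. I. Dykman, Phys. Rev. E **72**, 011110 (2005).

[8] S. Getfert and P. Reimann, arXiv:0909.1510; Chem. Phys. **375**, 386 (2010).

[9] N. Berglund and B. Gentz, SIAM J. Math. Anal. **46**, 310 (2014).

[10] N. Berglund, *An Eyring–Kramers law for slowly oscillating bistable diffusions*, arXiv:2007.08443.

[11] B. Nectoux, *The Eyring–Kramers formula for non-Gibbsian diffusions in a double-well potential*, arXiv:2612.22087.

[12] P. Hess, *Periodic-Parabolic Boundary Value Problems and Positivity* (Longman, 1991).

[13] D. Siegmund, Ann. Probab. **4**, 914 (1976); P. Jung and P. Hänggi, Phys. Rev. A **44**, 8032 (1991).

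[14] M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems* (Springer, 1984).

[15] R. Graham and T. Tél, Phys. Rev. Lett. **52**, 9 (1984).

[16] M. V. Day and T. A. Darden, Appl. Math. Optim. **13**, 259 (1985).

[17] J.-F. Bony, D. Le Peutrec, and L. Michel, *Eyring–Kramers law for Fokker–Planck type differential operators*, J. Eur. Math. Soc.

[18] G. M. Lieberman, *Second Order Parabolic Differential Equations* (World Scientific, 1996), Chap. VII.

[19] W. E and E. Vanden-Eijnden, J. Stat. Phys. **123**, 503 (2006); L. Helfmann, E. Ribera Borrell, C. Schütte, and P. Koltai, arXiv:2002.07474.

[20] N. Fenichel, Indiana Univ. Math. J. **21**, 193 (1971); J. Differential Equations **31**, 53 (1979).

[21] A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems* (Cambridge University Press, 1995), Theorem 6.2.8.

[22] J. Ralston, in *Studies in Partial Differential Equations*, MAA Stud. Math. **23**, 206 (1982).
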